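\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Riesz inequalities with signed potential]{Riesz and reverse Riesz inequalities on arbitrary manifolds with signed potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B37, 58J05, 35J10}
\keywords{Riesz transform, reverse Riesz inequality, Schr\"odinger operator, negative potential, ground state, metric cone}

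\begin{abstract}
Let $H=\Delta+V$ be a Schr\"odinger operator on an arbitrary Riemannian manifold, where $V$ is real, locally bounded and of any sign.

First, we prove that if $\nabla H^{-1/2}$ has norm at most $N$ on $L^2$, then it is bounded on $L^p$ for
\[
\frac{2N}{N+1}<p\le 2 .
\]
The bound depends only on $N$ and $p$, and the range is optimal. For an individual operator, the range below $2$ is governed by a gradient estimate for the resolvent. Both results extend to vector bundles. Second, when $|V|$ is dominated by the form of $H$, we construct a length scale $\rho$ such that
\[
\|H^{1/2}f\|_p\sim\|\Delta^{1/2}f\|_p+\|f/\rho\|_p
\]
for $2N/(N+1)<p<2$. We also give a criterion for the upper bound to persist for smaller $p$. No curvature, volume or heat kernel assumption is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected Riemannian manifold without boundary, with measure $\mu$, gradient $\nabla$ and non-negative Laplacian $\Delta$. Strichartz \cite{Str} asked when $\|\nabla f\|_p$ and $\|\Delta^{1/2}f\|_p$ are comparable. For $p>2$ the answer depends on the geometry; see \cite{ACDH} and, for recent progress, \cite{CDLY,He2}. For $1<p\le2$, Coulhon and Duong bounded the Riesz transform $\nabla\Delta^{-1/2}$ under volume doubling and a Gaussian heat kernel bound \cite{CD1}, and conjectured that these hypotheses are unnecessary \cite{CD2}. Chen, Jiang, Li and Li \cite{CJLL} have now proved the conjecture, using an obstacle problem introduced by Ouyang, Spector and Stockdale \cite{OSS}.

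That argument needs a semigroup which contracts $L^1$. A potential with a negative part destroys this property, and the conclusion then fails near $p=1$. On metric cones the loss has been computed exactly.

\begin{theorem}[Hassell--Lin \cite{HL}, He \cite{He1}]\label{cone}
Let $M=(0,\infty)_r\times Y$ be a metric cone of dimension $d\ge3$ over a closed manifold $Y$. Let $H=\Delta+V_0/r^2$, where $V_0\not\equiv0$ is smooth and real on $Y$ and the lowest eigenvalue $\mu_0^2$ of $\Delta_Y+V_0+(d-2)^2/4$ is positive, $\mu_0>0$. Then $\nabla H^{-1/2}$ is bounded on $L^p$ exactly when
\[
p_0:=\frac{d}{\min(\frac{d+2}2+\mu_0,d)}<p<\frac d{\max(\frac d2-\mu_0,0)} .
\]
The reverse inequality $\|H^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f/r\|_p$ holds exactly when
\[
\frac{d}{\min(\frac{d+4}2+\mu_0,d)}<p<p_0' .
\]
\end{theorem}

The proofs use an explicit formula for the resolvent. Closely related results are in \cite{GH,KMVZZ}. For general potentials, the basic result is the following; see also \cite{De}.

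\begin{theorem}[Assaad--Ouhabaz \cite{AO}]\label{AO}
Suppose that $M$ is complete, doubling of dimension $d>2$, and satisfies a Gaussian heat kernel upper bound. Suppose that, for some $\alpha<1$,
\begin{equation}\label{subcr}
\int V_-|f|^2\,d\mu\le\alpha\int\big(|\nabla f|^2+V_+|f|^2\big)d\mu,\qquad f\in C_c^\infty(M).
\end{equation}
Then $\nabla(\Delta+V)^{-1/2}$ is bounded on $L^p$ for $\frac{2d}{d+2+(d-2)\sqrt{1-\alpha}}<p\le2$.
\end{theorem}

Without geometric hypotheses, \eqref{subcr} is known to give $L^p$ bounds for the semigroup \cite{LSV} and for Littlewood--Paley--Stein functions \cite{Co} when $2/(1+\sqrt{1-\alpha})<p\le2$. To our knowledge, the corresponding bound for $\nabla(\Delta+V)^{-1/2}$ was not known. In this article we prove it, with \eqref{subcr} replaced by a condition that is also necessary for the case $p=2$. We then describe what determines the two lower thresholds of Theorem~\ref{cone} on a general manifold.

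\subsection{Main results}

We do not assume that $M$ is complete. Singular potentials such as $V_0/r^2$ are included by deleting the singular set. Let $V\in L^\infty_{\rm loc}(M)$ be real, and put $Q(f)=\int(|\nabla f|^2+V|f|^2)\,d\mu$. Our standing assumption is that, for some $N\ge1$,
\begin{equation}\label{S}
\|\nabla f\|_2^2\le N^2Q(f),\qquad f\in C_c^\infty(M).
\end{equation}
Let $H$ be the Friedrichs extension of $\Delta+V$. Then \eqref{S} says precisely that $\nabla H^{-1/2}$ has norm at most $N$ on $L^2$. We also fix a weight $0\le W\in L^\infty_{\rm loc}(M)$, possibly zero, such that
\begin{equation}\label{W}
\int W|f|^2\,d\mu\le\Lambda\,Q(f),\qquad f\in C_c^\infty(M).
\end{equation}
Following the notation of \cite{He1}, we write
\[
\nabla_Hf=(\nabla f,W^{1/2}f),\qquad R=\nabla_HH^{-1/2},\qquad J_t=(1+t^2H)^{-1},\qquad p_N=\frac{2N}{N+1}.
\]
We study the inequalities
\begin{align}
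\|Rf\|_p&\le C\|f\|_p,&& f\in L^2\cap L^p,\tag{$\mathrm{RV}_p$}\\
\|H^{1/2}f\|_p&\le C\|\nabla_Hf\|_p,&& f\in C_c^\infty(M).\tag{$\mathrm{RRV}_p$}
\end{align}

Our first result says that the $L^2$ bound always extrapolates.

\begin{mainthm}\label{A}
Assume \eqref{S} and \eqref{W}.
\begin{enumerate}
\item $(\mathrm{RV}_p)$ holds for $p_N<p\le2$.
\item If $|V|\le W$, then $(\mathrm{RRV}_p)$ holds for $2\le p<p_N'=\frac{2N}{N-1}$.
\end{enumerate}
The constants depend only on $N$, $\Lambda$ and $p$. Both ranges are optimal. In particular, for every $N>1$ there is a constant potential on the hyperbolic space $\mathbb H^3$ which satisfies \eqref{S} and for which $\nabla H^{-1/2}$ is unbounded on $L^p$ whenever $1<p\le p_N$.
\end{mainthm}

\begin{remark}
The case $N=1$ corresponds to $V\ge0$, and contains the Coulhon--Duong conjecture. Condition \eqref{subcr} implies \eqref{S} with $N=(1-\alpha)^{-1/2}$, and \eqref{W} with $W=|V|$. Then $p_N=2/(1+\sqrt{1-\alpha})$, which is the limit of the exponent in Theorem~\ref{AO} as $d\to\infty$.

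Part (1) is more general than this, since it asks nothing of $V_+$ or $V_-$ separately. For instance, it covers $V=\operatorname{div}X+|X|^2$ for any smooth vector field $X$ with $\|fX\|_2\le c\|\nabla f\|_2$, $c<1$, however fast $X$ oscillates.
\end{remark}

A particular operator may have a longer range. It is detected by the condition
\begin{equation}\tag{$\mathrm G_q$}
\sup_{t>0}\|t\nabla_HJ_t\|_{q\to q}<\infty .
\end{equation}
By the Laplace transform, $(\mathrm G_q)$ follows from $\sup_{t>0}\|\sqrt t\,\nabla_He^{-tH}\|_{q\to q}<\infty$.

\begin{mainthm}\label{B}
Assume \eqref{S} and \eqref{W}, and let $1\le q<2$. If $(\mathrm G_q)$ holds, then $(\mathrm{RV}_p)$ holds for all $q<p\le2$. Conversely, if $\sup_t\|J_t\|_{p\to p}<\infty$, then $(\mathrm{RV}_p)$ implies $(\mathrm G_p)$.
\end{mainthm}

Next we consider the reverse inequality for $p<2$, where duality gives nothing. Suppose that $|V|\le W$ and $W\not\equiv0$. Put $H_0=\Delta+W$ and $J^0_t=(1+t^2H_0)^{-1}$. For $p_N<\gamma<2$, define a function $\rho$ on $M$ by
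\begin{equation}\label{rho}
\rho^{-\gamma}=\int_0^\infty\big(1-J^0_t1\big)\,t^{-\gamma}\,\frac{dt}t .
\end{equation}
Formally, $\rho^{-\gamma}$ is a constant multiple of $H_0^{\gamma/2}1$. We shall see that $0<\rho<\infty$ almost everywhere.

\begin{mainthm}\label{C}
Assume \eqref{S} and \eqref{W}, with $|V|\le W$ and $W\not\equiv0$. Let $f$ range over the Lipschitz functions with compact support.
\begin{enumerate}
\item For $p_N<p<\gamma$, with constants depending only on $N,\Lambda,\gamma,p$,
\[
\|H^{1/2}f\|_p\sim\|\Delta^{1/2}f\|_p+\|f/\rho\|_p .
\]
\item Let $1<q<\gamma$. The estimate
\begin{equation}\label{diff}
\|H^{1/2}f-\Delta^{1/2}f\|_p\le C_p\|f/\rho\|_p
\end{equation}
holds for all $p\in(q,\gamma)$ if and only if, for all such $p$,
\begin{equation}\tag{$\mathrm B_p$}
\sup_{t>0}\,t^{-1}\|(J_t-J_t^0)\rho\|_{p\to p}<\infty .
\end{equation}
\end{enumerate}
\end{mainthm}

Since $\gamma$ may be taken close to $2$, part (1) applies to every $p\in(p_N,2)$. It has the following immediate consequence.

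\begin{corollary}
In the setting of Theorem~\ref{C}, let $p_N<p<\gamma$, and suppose that $\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p$ on $C_c^\infty(M)$. Then $(\mathrm{RRV}_p)$ is equivalent to the Hardy inequality $\|f/\rho\|_p\lesssim\|\nabla_Hf\|_p$.
\end{corollary}

\begin{remark}
In the setting of Theorem~\ref{cone}, take $W=\|V_0\|_\infty r^{-2}$. By scaling, $\rho$ is a constant multiple of $r$, and $(\mathrm G_q)$ and $(\mathrm B_q)$ need only be checked at $t=1$. Put $\beta=\frac{d-2}2-\mu_0$. In the kernel bounds for $J_1$ from \cite{HL}, collected in \cite[Lemma~2.1]{He1}, the only obstruction for $q<2$ is a factor $r'^{-\beta}$ as the input variable $r'$ tends to $0$. Thus $(\mathrm G_q)$ holds if $r'^{-\beta}$ is locally in $L^{q'}$, and $(\mathrm B_q)$ holds if $r'^{1-\beta}$ is. These two conditions give the two lower thresholds in Theorem~\ref{cone}. The extra power of $r'$ is the factor $\rho$ in $(\mathrm B_q)$.
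\end{remark}

Finally, our proof of $(\mathrm{RV}_p)$ works for vector bundles. Let $\mathsf E\to M$ be a Hermitian bundle with a metric connection $\nabla$. Let $\mathcal R$ be a locally bounded field of self-adjoint endomorphisms with $\mathcal R\ge V$, and let $L$ be the Friedrichs extension of $\nabla^*\nabla+\mathcal R$.

\begin{mainthm}\label{D}
Assume \eqref{S} and \eqref{W}. Then $\nabla_HL^{-1/2}$ is bounded on $L^p$ for $p_N<p\le2$, with a bound depending only on $N,\Lambda,p$. If $1\le q<2$ and $t\nabla_H(1+t^2L)^{-1}$ is uniformly bounded on $L^q$, then $\nabla_HL^{-1/2}$ is bounded on $L^p$ for $q<p\le2$.
\end{mainthm}

\begin{corollary}\label{forms}
Let $M$ be complete, let $\Delta_k$ be the Hodge Laplacian on $k$-forms, and let $V_k(x)$ be the lowest eigenvalue of its Weitzenb\"ock curvature. Suppose that $\alpha\Delta+V_k\ge0$ as a quadratic form, with $0\le\alpha<1$. Then $\nabla\Delta_k^{-1/2}$, $d\Delta_k^{-1/2}$ and $d^*\Delta_k^{-1/2}$ are bounded on $L^p$ for $2/(1+\sqrt{1-\alpha})<p\le2$. If $k=1$, then in the same range
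\[
\|\nabla^2f\|_p\le C_{\alpha,p}\|\Delta f\|_p,\qquad f\in C_c^\infty(M).
\]
\end{corollary}

For example, a complete two-sided stable minimal hypersurface of $\mathbb R^{n+1}$ satisfies the hypothesis with $k=1$ and $\alpha=(n-1)/n$, by the Gauss equation.

\subsection{Motivation}

Let $h>0$ solve $Hh=0$. Conjugation by $h$ makes the semigroup sub-Markovian, so the argument of \cite{OSS,CJLL} applies. It bounds $R$ on $L^p(h^{2-p}d\mu)$, which is the wrong space. We cut $M$ into the slices $\{e^m\le h<e^{m+1}\}$. The weight is essentially constant on neighbouring slices, so only the interaction between separated slices remains.

On a cone, this interaction is summed over dyadic shells in $r$, using the explicit resolvent. In general there is neither a radial variable nor a kernel bound. We replace $r$ by a function that measures how quickly the diffusion can leave a slice. Because \eqref{S} implies a Hardy inequality with weight $|\nabla\log h|^2$, the far part of $J_t$ is concentrated, in $L^2$, where this function is comparable to $t$. The error decays geometrically. Interpolating this decay with the uniform bound $(\mathrm G_q)$ makes the integral in $t$ converge. The same construction, applied to $H_0$, gives \eqref{rho}.

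Several ingredients are borrowed. Lemma~\ref{weighted} is the argument of \cite{OSS,CJLL}, written for sections and with a weight. Lemma~\ref{energy} is a version of the standard $L^p$ energy estimate \cite{LSV}, and its use through H\"older's inequality goes back to Stein \cite{St}; see also \cite{Co}. Ground state transforms were applied to Riesz transforms in \cite{De}. The positivity of differences of square roots was used for $V\ge0$ in \cite{Dz}. For Hardy potentials, estimates of the form \eqref{diff} appear in \cite{KMVZZ,FMS}. Our scale plays the role of Shen's critical radius \cite{Sh} and of the curvature scale in \cite{He2}, but it needs no regularity.

\subsection{Outline}

Section~\ref{sec2} contains the notation and three general lemmas. Theorems~\ref{A}, \ref{B} and \ref{D} are proved in Section~\ref{sec3}, which ends with the counterexamples. Theorem~\ref{C} is proved in Section~\ref{sec4}.

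\section{Preliminaries}\label{sec2}

\subsection{Resolvents}

We work with the operator $L$ of Theorem~\ref{D}; the scalar case is $L=H$. Let $Q_L$ be its closed form and $J_t^L=(1+t^2L)^{-1}$. Kato's inequality $|\nabla|f||\le|\nabla f|$ gives $Q(|f|)\le Q_L(f)$. Also, \eqref{S} gives $\int V|f|^2\ge-(1-N^{-2})\|\nabla|f|\|_2^2$. Hence
\begin{equation}\label{L2}
\|\nabla f\|_2^2\le N^2Q_L(f),\qquad \|\nabla_Hf\|_2^2\le(N^2+\Lambda)\,Q_L(f).
\end{equation}
So there is a unique bounded operator $R$ on $L^2$ which vanishes on $\ker L$ and satisfies $RL^{1/2}f=\nabla_Hf$. This is the meaning of $\nabla_HL^{-1/2}$. By the spectral theorem, with convergence in $L^2$,
\begin{equation}\label{Rint}
Rf=\lim_{\varepsilon\to0}\nabla_H(L+\varepsilon)^{-1/2}f=\frac2\pi\int_0^\infty t\nabla_HJ_t^Lf\,\frac{dt}t .
\end{equation}

For open $U\Subset M$, let $L_U$ and $H_U$ be the Dirichlet realizations on $U$. The solution $(1+t^2L_U)^{-1}f$ is the projection of $J_t^Lf$ onto $H^1_0(U)$ for the norm $(\|\cdot\|_2^2+t^2Q_L)^{1/2}$. It therefore converges to $J_t^Lf$ in this norm as $U\uparrow M$. The scalar resolvents preserve positivity, and they increase when the domain grows or the potential decreases. We also use semigroup domination \cite{HSU}:
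\begin{equation}\label{dom}
|e^{-tL_U}f|\le e^{-tH_U}|f|,\qquad |J^L_tf|\le J_t|f| .
\end{equation}

Throughout, $\ell=\ell(t)$ denotes the integer with $2^\ell\le t<2^{\ell+1}$. The letter $\epsilon$ denotes a positive constant that may decrease from line to line.

\begin{lemma}\label{sum}
Let $F_{m,i}$, $(m,i)\in\Z^2$, be disjoint measurable sets with union $F$. Let $T_t=\one_FT_t\one_F$ be a strongly measurable family of operators such that
\[
\|\one_{F_{m,i}}T_t\one_{F_{n,j}}\|_{p\to p}\le 2^{-\epsilon(|m-n|+|i-\ell|+|j-\ell|)} .
\]
Then $\|\int_a^bT_t\,\frac{dt}t\|_{p\to p}\le C_\epsilon$ for all $0<a<b<\infty$. The same holds for sets with a single index $i$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{sum}]
Summing in $\ell$, each block of the integral has norm at most $C_\epsilon2^{-\epsilon|m-n|-\epsilon|i-j|/2}$. Apply Young's inequality on $\ell^p(\Z^2)$.
\end{proof}

\subsection{An $L^p$ energy estimate}

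\begin{lemma}\label{energy}
Let $|1-2/p|<1/N$. Let $Z\ge0$ be measurable, with $\int Z|u|^2d\mu\le Q(u)$ on $C_c^\infty(M)$. If $f\in L^2\cap L^p$ and $w=J_t^Lf$, then $\|w\|_p\le\|f\|_p$ and
\[
t^2\int_{\{w\ne0\}}|w|^{p-2}\big(|\nabla w|^2+Z|w|^2\big)\,d\mu\le C_{N,p}\|f\|_p^p .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{energy}]
By Fatou's lemma, it suffices to treat $w=(1+t^2L_U)^{-1}f$. For $B>0$, put $\theta=\min(|w|^{p/2-1},B)$ and $\eta=\theta w$. Both $\eta$ and $\theta^2w$ are Lipschitz functions of $w$, so they belong to $H_0^1(U)$. On $\{w\neq0\}$ the chain rule gives $|w||\nabla\theta|\le|1-2/p|\,|\nabla|\eta||$. Hence, by \eqref{L2},
\[
\re Q_L(w,\theta^2w)=Q_L(\eta)-\int|w|^2|\nabla\theta|^2d\mu\ge c\,Q_L(\eta),\qquad c=1-N^2(1-2/p)^2>0 .
\]
Test the equation for $w$ against $\theta^2w$. Since $\theta^2\le|w|^{p-2}$, we have $(\theta^2|w|)^{p'}\le|\eta|^2$, and so
\[
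\|\eta\|_2^2+c\,t^2Q_L(\eta)\le\|f\|_p\|\eta\|_2^{2/p'} .
\]
Both terms on the left are therefore at most $\|f\|_p^p$. Finally, $\theta|\nabla w|\le2|\nabla\eta|$ and $\int Z|\eta|^2d\mu\le Q_L(\eta)$. Let $B\to\infty$.
\end{proof}

Let $p_N<s<2$, and let $F$ be measurable. Recall that $\nabla_Hw=0$ almost everywhere on $\{w=0\}$. H\"older's inequality gives
\[
\int_F|\nabla_Hw|^s\,d\mu\le\Big(\int_{\{w\ne0\}}|w|^{s-2}|\nabla_Hw|^2d\mu\Big)^{s/2}\Big(\int_F|w|^sd\mu\Big)^{1-s/2}.
\]
Combining this with Lemma~\ref{energy} and \eqref{dom}, we obtain
\begin{equation}\label{grad}
\|\one_F\,t\nabla_HJ^L_tf\|_s\le C\,\|f\|_s^{s/2}\,\big\|\one_FJ_t|f|\big\|_s^{1-s/2}.
\end{equation}
Taking $F=M$ shows that $t\nabla_HJ_t^L$ is uniformly bounded on $L^s$.

\subsection{The scale of a sub-Markovian resolvent}

Let $\mathcal Q$ be a symmetric Dirichlet form on a $\sigma$-finite space $(X,\nu)$, with generator $\mathcal L\ge0$. Put $G_t=(1+t^2\mathcal L)^{-1}$ and $\Theta_t=1-G_t1\in[0,1]$. The resolvent identity gives
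\begin{equation}\label{res}
(t^2-s^2)\,G_t\Theta_s=s^2(\Theta_t-\Theta_s).
\end{equation}
In particular, $\Theta_t$ increases with $t$.

\begin{lemma}\label{scale}
Let $1\le\gamma<2$, and define $\rho:X\to[0,\infty]$ by $\rho^{-\gamma}=\int_0^\infty\Theta_t\,t^{-\gamma}\frac{dt}t$. For all $t,\delta>0$ and all $u$ in the form domain,
\[
\Theta_t\le2\,(t/\rho)^\gamma,\qquad\int_{\{\rho<\delta\}}|u|^2d\nu\le C_\gamma\,\delta^2\mathcal Q(u).
\]
In particular, $\rho>0$ almost everywhere.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{scale}]
Monotonicity gives $\rho^{-\gamma}\ge\Theta_t\,t^{-\gamma}/\gamma$, which is the first claim. Since $G_t$ is symmetric and preserves positivity, $\langle G_tu,u\rangle\le\int|u|^2G_t1\,d\nu$. Hence
\begin{equation}\label{hardy0}
\int\Theta_t|u|^2d\nu\le\langle u-G_tu,u\rangle\le t^2\mathcal Q(u).
\end{equation}
The part $t>2\delta$ of the integral defining $\rho^{-\gamma}$ is at most $\frac12\delta^{-\gamma}$. Therefore
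\[
\one_{\{\rho<\delta\}}\le2\delta^\gamma\int_0^{2\delta}\Theta_t\,t^{-\gamma}\frac{dt}t .
\]
Integrate this against $|u|^2$, and use \eqref{hardy0} and $\gamma<2$.
\end{proof}

\section{Riesz transform: Proof of Theorems~\ref{A}, \ref{B} and \ref{D}}\label{sec3}

Since $Q\ge0$, there are a positive function $h\in C^1(M)$ and a constant $\kappa\ge0$ such that $\Delta h+Vh=\kappa h$ weakly. If $M$ is compact, take the first eigenfunction. Otherwise one can take $\kappa=0$, by the Allegretto--Piepenbrink theorem \cite[Chapter~3]{PRS}.

Put $\phi=\log h$ and $d\nu=h^2d\mu$. The map $u\mapsto v=u/h$ is unitary from $L^2(\mu)$ onto $L^2(\nu)$. It carries $Q$ to the Dirichlet form
\[
\widetilde Q(v)=\int\big(|\nabla v|^2+\kappa|v|^2\big)\,d\nu ,
\]
for which the compactly supported Lipschitz functions are a core. It carries $J_t$ to the sub-Markovian resolvent $\widetilde J_t$ of $\widetilde Q$. From $u\nabla\phi=\nabla u-h\nabla v$ and \eqref{S}, we get the Hardy inequality
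\begin{equation}\label{hardy}
\int|\nabla\phi|^2|v|^2d\nu\le(N+1)^2\,\widetilde Q(v).
\end{equation}
Consequently, multiplication by a bounded Lipschitz function of $\phi$ is bounded on the domain of $\widetilde Q$. We divide $M$ into the slices
\[
S_m=\{m\le\phi<m+1\},\qquad m\in\Z .
\]

\subsection{Neighbouring slices}

\begin{lemma}\label{weighted}
For $1<p\le2$ and $f\in L^2$,
\[
\int|Rf|^ph^{2-p}d\mu\le C\int|f|^ph^{2-p}d\mu ,
\]
where $C$ depends only on $N,\Lambda,p$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{weighted}]
Fix $U\Subset M$ and $\varepsilon>0$, and put $A=(L_U+\varepsilon)^{1/2}$. The transformed semigroup on $U$ is sub-Markovian, so $e^{-tH_U}h\le h$. By \eqref{dom} and subordination, $e^{-tA}$ is a contraction on $L^1(U,h\,d\mu)$.

Let $f\in L^2(U)$ and $\lambda>0$. Let $u$ minimize
\[
\tfrac12\|A^{1/2}u\|_2^2-\re\langle f,u\rangle+\lambda\int_Uh|u|\,d\mu
\]
over $D(A^{1/2})$. The last term is convex and continuous on $L^2(U)$. The Euler--Lagrange relation therefore says that $u\in D(A)=H_0^1(U)$ and that $g=f-Au$ satisfies
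\[
|g|\le\lambda h,\qquad g=\lambda h\,u/|u|\quad\text{on }\{u\ne0\}.
\]
Put $\varphi=hg/|g|$ on $\{g\ne0\}$, and $\varphi=0$ elsewhere. Then
\[
\re\langle u,\varphi\rangle=\int h|u|\,d\mu\ge\re\langle e^{-tA}u,\varphi\rangle .
\]
Differentiating at $t=0$ gives $\re\langle Au,\varphi\rangle\ge0$, and hence $\int h|g|\,d\mu\le\int h|f|\,d\mu$. It follows that
\[
\nu(\{u\ne0\})\le\frac1\lambda\int h|f|\,d\mu,\qquad\|g\|_2^2\le\lambda\int h|f|\,d\mu .
\]
Now $\nabla_HA^{-1}f=\nabla_HA^{-1}g+\nabla_Hu$, and the last term vanishes almost everywhere on $\{u=0\}$. By \eqref{L2} and Chebyshev's inequality,
\[
\nu\big(\{|\nabla_HA^{-1}f|>\lambda h\}\big)\le\frac{1+N^2+\Lambda}\lambda\int h|f|\,d\mu .
\]
Thus $v\mapsto h^{-1}\nabla_HA^{-1}(hv)$ is of weak type $(1,1)$ for $\nu$. It is also bounded on $L^2(\nu)$. The Marcinkiewicz theorem gives the claimed inequality for $\nabla_HA^{-1}$.

As $U\uparrow M$, the sections $A^{-1}f$ are bounded in the form norm and converge in $L^2$ to $(L+\varepsilon)^{-1/2}f$. The inequality passes to this limit by weak lower semicontinuity. It then passes to $R$ by \eqref{Rint}.
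\end{proof}

Since $h\sim e^m$ on $S_{m-1}\cup S_m\cup S_{m+1}$, the lemma shows that
\begin{equation}\label{near}
R^{\rm near}=\sum_{|m-n|\le1}\one_{S_m}R\,\one_{S_n}\quad\text{is bounded on }L^p(\mu)\text{ for all }1<p\le2 .
\end{equation}

\subsection{Separated slices}

Let $U_m=\{m-1<\phi<m+2\}$. This open set contains $S_m$, and it is disjoint from $S_n$ when $|m-n|\ge2$. Consider the form $\widetilde Q$ on $L^2(U_m,\nu)$ with Dirichlet boundary conditions. Let $G^m_t$, $\Theta^m_t$ and $\rho_m$ be the corresponding objects of Lemma~\ref{scale}, with $\gamma=1$. Put
\[
F_{m,i}=S_m\cap\{2^i\le\rho_m<2^{i+1}\},\qquad F_{m,\infty}=S_m\cap\{\rho_m=\infty\}.
\]
These sets partition $M$ up to a null set. The next lemma is the main step.

\begin{lemma}\label{far}
Let $|m-n|\ge2$. Then $\one_{F_{m,\infty}}J_t\one_{S_n}=0$ and $\one_{S_m}J_t\one_{F_{n,\infty}}=0$. Moreover, for $i,j\in\Z$,
\[
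\|\one_{F_{m,i}}J_t\one_{F_{n,j}}\|_{2\to2}\le C\,2^{-\epsilon(|m-n|+|i-\ell|+|j-\ell|)},
\]
where $C$ and $\epsilon$ depend only on $N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{far}]
By unitary equivalence we may work with $\widetilde J_t$, and all norms in this proof are those of $L^2(\nu)$. Let $g$ be real and supported in $S_n$, and put $w=\widetilde J_tg$. We prove three estimates.

\emph{Small scales.} Let $\chi$ be a $2$-Lipschitz function with values in $[0,1]$, equal to $1$ on $[0,1]$ and supported in $[-\frac12,\frac32]$. By \eqref{hardy}, $\chi(\phi-m)w$ lies in the Dirichlet form domain of $U_m$, and its energy is at most $C\widetilde Q(w)\le Ct^{-2}\|g\|^2$. Lemma~\ref{scale} gives
\begin{equation}\label{f1}
\|\one_{F_{m,i}}w\|\le C\,2^{i-\ell}\|g\| .
\end{equation}

\emph{Large scales.} On $U_m$ we have
\[
\widetilde J_t\one_{S_n}\le1-\widetilde J_t\one_{U_m}\le1-G_t^m1=\Theta_t^m\le2t/\rho_m .
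\]
By the Cauchy--Schwarz inequality, $w^2\le\widetilde J_t\one_{S_n}\cdot\widetilde J_t(g^2)$. Since $\widetilde J_t$ contracts $L^1(\nu)$, we obtain
\begin{equation}\label{f2}
\|\one_{F_{m,i}}w\|\le2\cdot2^{(\ell-i)/2}\|g\| .
\end{equation}
The same inequality shows that $w=0$ on $F_{m,\infty}$.

\emph{Distance between the slices.} We use Agmon's method \cite{Ag}. For $B>0$, put $\psi=(N+1)^{-1}\min(|\phi-n|,B)$. By \eqref{hardy},
\[
\widetilde Q(w,e^{2\psi}w)=\widetilde Q(e^\psi w)-\int|\nabla\psi|^2e^{2\psi}w^2\,d\nu\ge0 .
\]
Testing the equation for $w$ against $e^{2\psi}w$ therefore gives $\|e^\psi w\|\le\|e^\psi g\|\le e\|g\|$. Letting $B\to\infty$, we get
\begin{equation}\label{f3}
\|\one_{S_m}w\|\le Ce^{-|m-n|/(N+1)}\|g\| .
\end{equation}

By \eqref{f1} and \eqref{f2}, the block in the statement has norm at most $C2^{-|i-\ell|/2}$. Since $J_t$ is self-adjoint, its norm is also at most $C2^{-|j-\ell|/2}$, and the second vanishing statement follows from the first. Take the geometric mean of these two bounds and \eqref{f3}.
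\end{proof}

\begin{proposition}\label{main}
Let $1\le q<2$, and suppose that $K=\sup_t\|t\nabla_HJ_t^L\|_{q\to q}$ is finite. Then $R$ is bounded on $L^p$ for $q<p\le2$, with a bound depending only on $N,\Lambda,K,p,q$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{main}]
We may assume $p<2$. Choose $s$ with $\max(p,p_N)<s<2$, and let $|m-n|\ge2$. By Lemma~\ref{energy}, $J_t$ is a contraction on $L^{s_0}$ for $p_N<s_0<s$. By interpolation, the estimate of Lemma~\ref{far} holds on $L^s$ with a smaller $\epsilon$.

Apply \eqref{grad} with $F=F_{m,i}$ and with $f$ supported in $F_{n,j}$. This gives
\begin{equation}\label{block}
\|\one_{F_{m,i}}\,t\nabla_HJ_t^L\,\one_{F_{n,j}}\|_{s\to s}\le C\,2^{-\epsilon(|m-n|+|i-\ell|+|j-\ell|)} .
\end{equation}
It also shows that the blocks with $i=\infty$ or $j=\infty$ vanish. On $L^q$, every block has norm at most $K$. Since $q<p<s$, a second interpolation gives \eqref{block} on $L^p$. Thus Lemma~\ref{sum} applies to
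\[
T_t=\sum_{|m-n|\ge2}\one_{S_m}\,t\nabla_HJ_t^L\,\one_{S_n}.
\]
Let $f$ be bounded with compact support. Its support meets finitely many slices, so \eqref{Rint} gives $Rf-R^{\rm near}f=\frac2\pi\int_0^\infty T_tf\,\frac{dt}t$ in $L^2$. Fatou's lemma and \eqref{near} now give $\|Rf\|_p\le C\|f\|_p$. The general case follows by density.
\end{proof}

\subsection{Proof of the positive results}

\begin{proof}[Proof of Theorem~\ref{D}]
The second assertion is Proposition~\ref{main}. By \eqref{grad} with $F=M$, its hypothesis holds for every $q\in(p_N,2)$, with $K$ depending only on $N,\Lambda,q$. This gives the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The first assertion is Proposition~\ref{main} with $L=H$. For the converse, write
\[
t\nabla_HJ_t=R\,tH^{1/2}J_t,\qquad tH^{1/2}J_t=\frac{2t}\pi\int_0^\infty HJ_sJ_t\,ds .
\]
Since $HJ_sJ_t=s^{-2}(1-J_s)J_t=t^{-2}J_s(1-J_t)$, the integrand has norm at most $C\max(s,t)^{-2}$ on $L^p$. Hence $tH^{1/2}J_t$ is uniformly bounded on $L^p$.
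\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}, (1) and (2)]
Part (1) is Theorem~\ref{D} with $L=H$. For (2), let $f,g\in C_c^\infty(M)$ and $u_\varepsilon=(H+\varepsilon)^{-1/2}g$. Since $|V|\le W$, \eqref{Rint} gives
\[
|\langle H^{1/2}f,g\rangle|=\lim_{\varepsilon\to0}|Q(f,u_\varepsilon)|\le\int|\nabla_Hf|\,|Rg|\,d\mu .
\]
Now apply $(\mathrm{RV}_{p'})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{forms}]
The hypothesis is \eqref{S} for $V=V_k$, with $N=(1-\alpha)^{-1/2}$. The Weitzenb\"ock formula and Theorem~\ref{D} bound $\nabla\Delta_k^{-1/2}$. The operators $d$ and $d^*$ are pointwise dominated by a multiple of $\nabla$. For $k=1$, completeness gives $\Delta_1^{1/2}df=d\Delta^{1/2}f$. Applying Theorem~\ref{D} to $\Delta_1$ and then to $\Delta$, we get
\[
\|\nabla df\|_p\le C\|d\Delta^{1/2}f\|_p\le C\|\Delta f\|_p .\qedhere
\]
\end{proof}

\subsection{Counterexamples for sharpness}

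\begin{proof}[Proof of the optimality in Theorem~\ref{A}]
Let $N>1$ and $a=1/N$. On $\mathbb H^3$ take $H=\Delta-1+a^2$. Since $\Delta\ge1$, we have $Q(f)\ge a^2\|\nabla f\|_2^2$, which is \eqref{S}. The kernel of $(\Delta-1+z^2)^{-1}$ at distance $r$ is $e^{-zr}/(4\pi\sinh r)$. So the kernel of $H^{-1/2}$ is
\[
k(r)=\frac2\pi\int_0^\infty\frac{e^{-r\sqrt{a^2+\tau^2}}}{4\pi\sinh r}\,d\tau=\frac{aK_1(ar)}{2\pi^2\sinh r},
\]
where $K_1$ is the modified Bessel function. For large $r$, $-k'(r)$ is comparable to $r^{-1/2}e^{-(1+a)r}$.

Let $f\ge0$ be a non-zero test function supported in a small ball around a point $o$. For $r=d(o,x)$ large and $y\in\operatorname{supp}f$, we have $\partial_rd(x,y)\ge\frac12$. Hence $|\nabla H^{-1/2}f(x)|\gtrsim r^{-1/2}e^{-(1+a)r}$, and
\[
\|\nabla H^{-1/2}f\|_p^p\gtrsim\int_{r_0}^\infty r^{-p/2}e^{(2-p(1+a))r}\,dr=\infty\qquad\text{for }p\le\frac2{1+a}=p_N .
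\]

For part (2), take $V=-(1-N^{-2})\frac{(d-2)^2}{4r^2}$ and $W=|V|$ on $\mathbb R^d\setminus\{0\}$. By the classical Hardy inequality, \eqref{S} holds, and \eqref{W} holds with $\Lambda=N^2$. Here $\mu_0=\frac{d-2}{2N}$. By Theorem~\ref{cone}, $(\mathrm{RRV}_p)$ fails for $p\ge\frac d{d-2}\,p_N'$. Since $d$ is arbitrary, $p_N'$ cannot be replaced by a larger number.

The endpoint $2$ cannot be moved either, even for $V=0$. The Riesz transform on $\mathbb R^2\#\mathbb R^2$ is unbounded for every $p>2$ \cite{CD1}, and the reverse inequality fails on Vicsek manifolds for every $p<2$ \cite{CCFR}.
\end{proof}

\section{Reverse Riesz problem: Proof of Theorem~\ref{C}}\label{sec4}

In this section $|V|\le W$ and $W\not\equiv0$. The form $Q_0$ of $H_0$ is a Dirichlet form, and $Q\le Q_0\le(N^2+\Lambda)Q$. Put $\Theta_t=1-J_t^01$. Since $(1+t^2(\Delta+W))1=1+t^2W$, the maximum principle on an exhaustion of $M$ gives
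\begin{equation}\label{kill}
t^2J_t^0W\le\Theta_t .
\end{equation}
As $M$ is connected, $\Theta_t>0$, and so $\rho<\infty$. Lemma~\ref{scale} gives $\rho>0$ almost everywhere, together with
\begin{equation}\label{rho2}
\Theta_t\le2(t/\rho)^\gamma,\qquad\int_{\{\rho<\delta\}}|u|^2d\mu\le C\delta^2Q(u).
\end{equation}
The second inequality shows that $\rho^{-p}$ is locally integrable for $p<2$.

We use the identity $H^{1/2}f=\frac2\pi\int_0^\infty(f-J_tf)\frac{dt}{t^2}$ and its analogues for $H_0$ and $\Delta$. We first compare $H_0$ with $\Delta$, and then $H$ with $H_0$.

\subsection{Non-negative potentials}

\begin{lemma}\label{pos}
For $1<p<\gamma$,
\[
\|H_0^{1/2}f-\Delta^{1/2}f\|_p\le C\|f/\rho\|_p,\qquad\Big\|\frac1\rho\int_0^\infty J_t^0|g|\,dt\Big\|_p\le C\|g\|_p .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{pos}]
Put $J_t^\Delta=(1+t^2\Delta)^{-1}$ and $\mathcal Mg=\sup_tJ_t^\Delta|g|$. By the maximal theorem for symmetric sub-Markovian semigroups \cite{St}, $\mathcal M$ is bounded on $L^b$ for $1<b<\infty$.

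The operator $P_t=J_t^\Delta-J_t^0$ is symmetric, with $0\le P_t\le J_t^\Delta$ and $P_t1\le\Theta_t$. Choose $b\in(p,\gamma)$. For $g\ge0$, H\"older's inequality and \eqref{rho2} give
\[
\int_0^\infty P_tg\,\frac{dt}{t^2}\le C\big(\mathcal M(g^{b'})\big)^{1/b'}\int_0^\infty\min(1,t/\rho)^{\gamma/b}\,\frac{dt}{t^2}\le\frac C\rho\big(\mathcal M(g^{b'})\big)^{1/b'} .
\]
Since $b'<p'$ and $H_0^{1/2}-\Delta^{1/2}=\frac2\pi\int_0^\infty P_t\frac{dt}{t^2}$, the first estimate follows by duality.

For the second, let $g\ge0$. The part $t<\rho$ of the integral contributes at most $\mathcal Mg$. For the rest, we use $(J_t^0g)^p\le J_t^0(g^p)$, H\"older's inequality in $t$, and $\gamma>p$:
\[
\Big(\frac1\rho\int_\rho^\infty J_t^0g\,dt\Big)^p\le C\rho^{-\gamma}\int_0^\infty t^\gamma J_t^0(g^p)\,\frac{dt}t .
\]
By the symmetry of $J_t^0$, it remains to show that $\int_0^\infty t^\gamma J_t^0(\rho^{-\gamma})\frac{dt}t$ is a bounded function. Insert \eqref{rho} and \eqref{res}, and substitute $t=\lambda s$. The integral becomes
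\[
\int_0^\infty\frac{\lambda^\gamma}{\lambda^2-1}\int_0^\infty(\Theta_{\lambda s}-\Theta_s)\frac{ds}s\,\frac{d\lambda}\lambda\le\int_0^\infty\frac{\lambda^\gamma\log\lambda}{\lambda^2-1}\,\frac{d\lambda}\lambda<\infty .
\]
Here we used Frullani's formula for the increasing function $\Theta_s\in[0,1]$, and $0<\gamma<2$.
\end{proof}

\subsection{Signed potentials}

Put $D_t=J_t-J_t^0$ and $E_i=\{2^i\le\rho<2^{i+1}\}$. The operator $D_t$ is symmetric and $0\le D_t\le J_t$. Since $Q$ and $Q_0$ have the same domain,
\begin{equation}\label{D}
\langle D_tf,g\rangle=t^2\int(W-V)\,J_t^0f\cdot J_tg\,d\mu\qquad\text{for }f,g\ge0 .
\end{equation}

\begin{lemma}\label{Dblock}
For $p_N<p<\gamma$,
\[
\big(2^{j-\ell}+2^{\ell-i}\big)\,\|\one_{E_i}D_t\one_{E_j}\|_{p\to p}\le C\,2^{-\epsilon(|i-\ell|+|j-\ell|)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Dblock}]
Let $s$ be any exponent with $|1-2/s|<1/N$. By \eqref{rho2}, Lemma~\ref{energy} applies with $Z=c\,4^{-i}\one_{E_i}$. This gives
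\begin{equation}\label{d1}
\|\one_{E_i}D_t\|_{s\to s}\le C\min\big(1,2^{2(i-\ell)/s}\big).
\end{equation}
Next, let $f,g\ge0$, with $f$ supported in $E_j$. By \eqref{D} and H\"older's inequality,
\[
\langle D_tf,g\rangle\le2\Big(t^2\int W(J_t^0f)^s\,d\mu\Big)^{1/s}\Big(t^2\int W(J_tg)^{s'}d\mu\Big)^{1/s'} .
\]
The second factor is at most $C\|g\|_{s'}$, by Lemma~\ref{energy} with exponent $s'$. For the first, \eqref{kill} and \eqref{rho2} give
\[
t^2\int W(J_t^0f)^sd\mu\le t^2\int W\,J_t^0(f^s)\,d\mu\le\int\Theta_tf^s\,d\mu\le C\,2^{\gamma(\ell-j)}\|f\|_s^s .
\]
Therefore
\begin{equation}\label{d2}
\|D_t\one_{E_j}\|_{s\to s}\le C\min\big(1,2^{\gamma(\ell-j)/s}\big).
\end{equation}

Let $b$ be the norm of $\one_{E_i}D_t\one_{E_j}$ on $L^p$. We use \eqref{d1} and \eqref{d2} with $s=p$, and their adjoints with $s=p'$. They give $b\le C2^{-|i-\ell|/p'}$ and $b\le C2^{-|j-\ell|/p'}$. Hence, for $0<\vartheta<1$,
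\begin{align*}
b&\le C\min\big(1,2^{\gamma(\ell-j)/p}\big)^{1-\vartheta}\,2^{-\vartheta|i-\ell|/p'},\\
b&\le C\min\big(1,2^{2(i-\ell)/p}\big)^{1-\vartheta}\,2^{-\vartheta|j-\ell|/p'} .
\end{align*}
Choose $\vartheta$ so small that $(1-\vartheta)\gamma/p>1$. Then the first line gives the required bound for $2^{j-\ell}b$, and the second gives it for $2^{\ell-i}b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) Let $p_N<p<\gamma$. By Lemma~\ref{Dblock}, Lemma~\ref{sum} applies to the families $t^{-1}D_t\rho$ and $t\rho^{-1}D_t$. Thus
\begin{equation}\label{two}
\Big\|\int_0^\infty D_t|f|\,\frac{dt}{t^2}\Big\|_p\le C\|f/\rho\|_p,\qquad\Big\|\frac1\rho\int_0^\infty D_t|g|\,dt\Big\|_p\le C\|g\|_p .
\end{equation}
We have $H_0^{1/2}f-H^{1/2}f=\frac2\pi\int_0^\infty D_tf\,\frac{dt}{t^2}$. So the first estimate in \eqref{two} and Lemma~\ref{pos} give \eqref{diff}.

The operator $H$ is injective, because $Q(u)=0$ forces $\nabla u=0$ and $W|u|^2=0$. Hence, with $g=H^{1/2}f$,
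\[
|f|=\frac2\pi\Big|\int_0^\infty J_tg\,dt\Big|\le\frac2\pi\int_0^\infty(J_t^0+D_t)|g|\,dt .
\]
The second estimate in \eqref{two} and Lemma~\ref{pos} give $\|f/\rho\|_p\le C\|H^{1/2}f\|_p$. Together with \eqref{diff}, this proves the equivalence of norms.

(2) Suppose that $(\mathrm B_b)$ holds for some $b$ with $1<b<p<\gamma$. Then $2^{j-\ell}\one_{E_i}D_t\one_{E_j}$ is uniformly bounded on $L^b$. Interpolate this with Lemma~\ref{Dblock} at an exponent in $(\max(p,p_N),\gamma)$. The blocks then decay geometrically on $L^p$, so the first estimate in \eqref{two} holds. As before, \eqref{diff} follows.

Conversely, suppose that \eqref{diff} holds for some $p\in(1,\gamma)$. By Lemma~\ref{pos},
\[
\|H_0^{1/2}f-H^{1/2}f\|_p\le C\|f/\rho\|_p .
\]
The positivity preserving operators $t^2J_t$ and $t^2J_t^0$ increase with $t$. By \eqref{D}, so does $t^2D_t$. For $f\ge0$ it follows that
\[
H_0^{1/2}f-H^{1/2}f\ge\frac2\pi\,t^2D_tf\int_t^\infty\frac{ds}{s^4}=\frac2{3\pi t}\,D_tf .
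\]
Thus $\|D_tf\|_p\le Ct\|f/\rho\|_p$ for Lipschitz $f$ with compact support. Since $\rho^{-p}$ is locally integrable, such functions are dense in $L^p(\rho^{-p}d\mu)$. This gives $(\mathrm B_p)$ and completes the proof.
\end{proof}

\end{document}
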